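\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\mathbf o}

\title{\bf Dense minimally rigid tensegrity frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed dimension, minimally infinitesimally rigid tensegrity frameworks and minimally globally rigid graphs have linearly many edges. We consider the same extremal problem for the local, global and universal rigidity of tensegrity frameworks, and show that in each case the answer is quadratic. A minimally rigid cable-strut framework in $\R^d$, $d\geq 2$, may have almost all pairs of its vertices as members. The same holds for generic minimally globally rigid cable-strut frameworks, for all $d\geq 1$.

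We also prove that, for $d\geq 2$, the maximum number of edges of a minimally generically universally rigid graph on $n$ vertices is $(\frac{d}{d+1}+o(1))\binom n2$. On the line it is $\Theta(n^2)$, which answers a question of Jord\'an and Nguyen in the negative. The proof uses orthogonal representations in indefinite spaces.
\end{abstract}

\section{Introduction}

A {\it tensegrity framework} $(T,p)$ in $\R^d$ consists of a simple graph $T$ and a placement $p$ of its vertices in $\R^d$. The edges, or {\it members}, are of three kinds: {\it bars} keep their length, {\it cables} may not get longer, and {\it struts} may not get shorter. We speak of a {\it bar framework} if there are only bars, and of a {\it cable-strut framework} if there are none. The framework is {\it rigid} if these constraints determine $p$ up to congruence among nearby placements. It is {\it globally rigid} if they do so among all placements in $\R^d$, and {\it universally rigid} if they do so in all dimensions. A framework or graph has one of these properties {\it minimally} if the property is lost whenever a member is deleted. How many members can such a framework on $n$ vertices have?

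The known answers are linear in $n$. For infinitesimal rigidity, the first-order strengthening of rigidity, Clay, Jord\'an and T\'oth \cite{CJT} proved the tight bound $2dn-2\binom{d+1}2$. For generic cable-strut frameworks and $d\leq 3$ they improved it to
\begin{equation}\label{lin}
(d+1)n-\binom{d+2}2 .
\end{equation}
Garamv\"olgyi and Jord\'an \cite{GJ} showed that (\ref{lin}) also bounds the size of a generic minimally globally rigid bar framework, for every $d$, and Garamv\"olgyi \cite{G} extended this to all subgraphs.

Universal rigidity is the property that allows a network to be localized by semidefinite programming, where one would like to discard all but a few distance constraints \cite{ZSY}. A graph is {\it generically universally rigid} in $\R^d$, or {\it $d$-GUR}, if all of its generic bar frameworks in $\R^d$ are universally rigid. Jord\'an and Nguyen \cite{JN} asked whether minimally $1$-GUR graphs have linearly many edges. See \cite{DJS} for work on the minimum size of $1$-GUR graphs.

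We show that none of the linear bounds carries over. In the first part of the paper we construct cable-strut frameworks with
\begin{equation}\label{all}
(1-o(1))\binom n2
\end{equation}
members which are minimally rigid, for $d\geq 2$ (Theorem \ref{local}), or generic and minimally globally rigid, for $d\geq 1$ (Theorem \ref{global}). Thus the trivial upper bound is asymptotically tight in both cases. The first family cannot be generic or one-dimensional, since rigidity would then imply infinitesimal rigidity \cite{RW}.

The second part is about universal rigidity. A generic minimally universally rigid framework may have $\Theta(n^2)$ members, already on the line (Theorem \ref{univ}). For minimally $d$-GUR graphs the extremal number is
\begin{equation}\label{turan}
\Big(\frac d{d+1}+o(1)\Big)\binom n2
\end{equation}
if $d\geq 2$, and $\Theta(n^2)$ if $d=1$ (Theorem \ref{gur}). In contrast, each of these graphs has a globally rigid spanning subgraph whose size is at most (\ref{lin}).

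Our constructions share a pattern, which goes back to Toft's dense colour-critical graphs \cite{Toft}. A complete multipartite graph is attached to a sparse control mechanism. In any deformation the mechanism has to select vertices in two different classes, and the member between them blocks the deformation. Almost every pair can be the only one selected, so almost every member is needed.

The paper is organized as follows. Section \ref{sec:pre} contains the preliminaries. Sections \ref{sec:local}, \ref{sec:global} and \ref{sec:univ} deal with rigid, globally rigid and universally rigid frameworks, respectively. In Section \ref{sec:rep} we develop the tools that we apply to $d$-GUR graphs in Section \ref{sec:gur}. Section \ref{sec:end} lists some open problems. All asymptotic statements refer to fixed $d$ and $n\to\infty$.

\section{Rigid frameworks and stress matrices}\label{sec:pre}

Let $(T,p)$ be a tensegrity framework on vertex set $V$, in which the two ends of each member are at distinct points. A map $q:V\to\R^D$ is {\it feasible} if $\|q(u)-q(v)\|$ is equal to, at most, or at least $\|p(u)-p(v)\|$ whenever $uv$ is a bar, a cable, or a strut, respectively. It is {\it congruent} to $p$ if equality holds for all pairs of vertices. The three notions of rigidity require every feasible $q$ to be congruent to $p$, where $q$ ranges over a neighbourhood of $p$, over all maps into $\R^d$, or over all maps into any $\R^D$. We call $p$ {\it generic} if its coordinates are algebraically independent over $\mathbb Q$.

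A member is {\it essential} for a rigidity property if its deletion destroys the property. Our properties are preserved by adding members. Hence a framework with one of them has a minimal spanning subframework with that property, and this contains every essential member. So it suffices to find frameworks with many essential members.

A {\it stress matrix} of a bar framework $(G,p)$ is a symmetric $V\times V$ matrix $\Omega$ that vanishes on pairs of distinct non-adjacent vertices, and whose kernel contains the all-one vector and the $d$ coordinate vectors of $p$. With $\omega_{uv}=-\Omega_{uv}$ we have $x^{\top}\Omega y=\sum_{uv\in E}\omega_{uv}(x_u-x_v)(y_u-y_v)$ for all $x,y\in\R^V$.

\begin{theorem}[Connelly \cite{Con}, Gortler and Thurston \cite{GT}]\label{GT}
A generic bar framework in $\R^d$ on $n\geq d+2$ vertices is universally rigid if and only if it has a positive semidefinite stress matrix of rank $n-d-1$.
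\end{theorem}

The next lemma is a well-known instance of the energy method of \cite{Con}.

\begin{lemma}\label{radon}
Take $d+2$ points $p(v)$ in general position in $\R^d$, with affine dependence $\lambda$. Join $u$ and $v$ by a cable if $\lambda_u\lambda_v<0$, and by a strut otherwise. This framework is universally rigid.
\end{lemma}

\begin{proof}
We have $\sum_{\{u,v\}}\lambda_u\lambda_v\|q(u)-q(v)\|^2=-\|\sum_v\lambda_vq(v)\|^2\leq 0$, with equality for $q=p$. If $q$ is feasible, then each term on the left is at least its value at $p$. So all distances are preserved.
\end{proof}

A {\it frame} consists of the $d+1$ corners of a large simplex, pairwise joined by struts, and some {\it pins} in its interior, each joined to all corners by cables. By Lemma \ref{radon} every feasible $q$ is congruent to $p$ on the frame. We shall always normalize $q$ so that the frame is fixed.

\section{Minimally rigid frameworks}\label{sec:local}

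Let $d\geq 2$ and let $e_1,\dots,e_d$ be the standard basis. A {\it slider} with unit direction $f_z$ is a vertex $z$ joined to pins by $d-1$ bars, whose directions form a basis of $f_z^\perp$. Near $p(z)$ it moves on a smooth curve, which we parametrize by $\xi_z=\ip{q(z)-p(z)}{f_z}$. A {\it stop} at $z$ is a strut from $z$ to a new pin at $p(z)-\lambda f_z$, where $\lambda>0$. Near $p$ it imposes exactly the condition $\xi_z\geq 0$.

The following lemma is a first-order relative of the universality theorems for linkages \cite{KM}.

\begin{lemma}\label{machine}
Let $\ell_1,\dots,\ell_K$ be affine functions on $\R^s$ with $S$ non-zero coefficients in total. Prescribe distinct positions and arbitrary directions for sliders $z_1,\dots,z_K$. There is an injective framework of size $O(s+S+K)$, consisting of a frame and bars, which contains these sliders and a further slider $z_0$, and has the following property. The feasible maps near $p$ are exactly the points of smooth curves $q_\beta(t)$, $\beta\in\{0,1\}^s$, where $q_\beta(0)=p$, and along $q_\beta$ we have
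$$\xi_{z_0}=t,\qquad \xi_{z_j}=\ell_j(\beta)t+O(t^2)\quad(1\leq j\leq K).$$
\end{lemma}

\begin{proof}
We start with $z_0$ and attach gadgets of three types. In the first two types, each new vertex other than a pin is joined to earlier vertices by $d$ bars with independent directions. By the implicit function theorem its position is locally a smooth function of the earlier positions, and these are not restricted. We write $\approx$ for equality to first order.

{\it Multiplier.} Given a slider $z$ and a real number $\alpha$, we can make $\xi_{z'}\approx\alpha\xi_z$ for a new slider $z'$ with any prescribed direction and any new position. Add a slider $w$ and the bars $zw,wz'$. Place $w$ so that $g=p(w)-p(z)$ and $g'=p(w)-p(z')$ are independent, $\ip g{f_z}\neq0$ and $\ip{g'}{f_{z'}}\neq 0$. Then
$$\ip g{f_w}\xi_w\approx\ip g{f_z}\xi_z,\qquad \ip{g'}{f_{z'}}\xi_{z'}\approx\ip{g'}{f_w}\xi_w .$$
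We can choose $f_w$ so that $\ip{g'}{f_w}/\ip g{f_w}$ has any value we wish.

{\it Adder.} Take sliders $z,z',z''$ at $e_1,e_2,-e_1-e_2$, with directions $e_1,e_2,(e_1+e_2)/\sqrt2$. The first two are driven by multipliers. Join a vertex at $0$ by bars to all three, and to pins at $e_3,\dots,e_d$. Then $\xi_{z''}\approx(\xi_z+\xi_{z'})/\sqrt2$.

{\it Switch.} Take a slider $z$ at $e_1$, joined to pins at $0,e_3,\dots,e_d$, and drive it so that $\xi_z\approx t$. Let $z'$ and its pins be the translate by $2e_1$, and add the bar $zz'$. The two sliders move on unit circles in the plane of $e_1,e_2$. If $\varphi$ and $\psi$ are their angles, then the bar imposes
$$\sin\tfrac{\psi-\varphi}2\,\big(\sin\tfrac{\psi-\varphi}2-2\sin\tfrac{\psi+\varphi}2\big)=0 .$$
Locally this means $\psi=\varphi$ or $\tan\frac\psi2=-3\tan\frac\varphi2$. So there are two smooth branches, on which $(\xi_z-\xi_{z'})/4\approx 0$ and $(\xi_z-\xi_{z'})/4\approx t$, respectively.

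We use one switch for each coordinate of $\beta$, and evaluate the functions $\ell_j$ by adders and multipliers. The gadgets can be translated freely, so coincident vertices can be avoided.
\end{proof}

\begin{theorem}\label{local}
For every $d\geq 2$ there are injective minimally rigid cable-strut frameworks in $\R^d$ with $n$ vertices and $(1-o(1))\binom n2$ members.
\end{theorem}

\begin{proof}
Fix $k\geq2$ and distinct unit vectors $c_1,\dots,c_k$. Since $\ip{c_i-c_j}{c_i}>0$, there are bases $f_{i,1},\dots,f_{i,d}$ with $\ip{c_i-c_j}{f_{i,l}}>0$ for all $l$ and all $j\neq i$. We scale them so that the dual bases $g_{i,1},\dots,g_{i,d}$ consist of unit vectors.

For each $i$ take a cluster $V_i$ of $m^d$ vertices near $c_i$, indexed by $\rho\in[m]^d$. For $l\in[d]$ and $r\in[m]$ take a slider $a_{i,l,r}$ near $c_i-g_{i,l}$, with direction $g_{i,l}$. The vertex $v\in V_i$ with index $\rho$ is joined by struts to its $d$ {\it anchors} $a_{i,l,\rho_l}$. Any two vertices in different clusters are joined by a cable.

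Put $g_{v,l}=p(v)-p(a_{i,l,\rho_l})$, and let $f_{v,1},\dots,f_{v,d}$ be the dual basis. If the points are close enough to their nominal positions, then there are constants $\kappa,\kappa'>0$ such that
$$\tfrac12\leq\ip{g_{v,l}}{g_{i,l}}\leq2,\qquad \kappa\leq\kappa_{v,u,l}:=\ip{p(v)-p(u)}{f_{v,l}}\leq\kappa'$$
for all $v\in V_i$ and all $u$ in other clusters. Choose $M>8d\kappa'/\kappa$.

Apply Lemma \ref{machine} with binary variables $\beta_{i,l,r}$ and $\nu_i$. The slider $a_{i,l,r}$ gets the function $(M+1)\beta_{i,l,r}-M$. Further sliders get the functions
\begin{equation}\label{tests}
\sum_r\beta_{i,l,r}-\nu_i+\tfrac12\quad(i\in[k],\ l\in[d]),\qquad \sum_i\nu_i-\tfrac32 .
\end{equation}
We put a stop at these further sliders and at $z_0$.

Consider velocities $w$, with $w(a)=\mu_af_a$ at each anchor $a$. For $v\in V_i$ write $w(v)=\sum_l\lambda_{v,l}f_{v,l}$. The first-order constraints of the strut from $v$ to its $l$-th anchor $a$, and of a cable $uv$, are
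\begin{equation}\label{first}
\lambda_{v,l}\geq\mu_a\ip{g_{v,l}}{g_{i,l}},\qquad
\sum_l(\kappa_{u,v,l}\lambda_{u,l}+\kappa_{v,u,l}\lambda_{v,l})\leq0 .
\end{equation}

Suppose that the framework is not rigid. Then there are feasible maps $q_j\neq p$ converging to $p$. We may assume that $(q_j-p)/\|q_j-p\|$ converges to some $w\neq0$, which satisfies (\ref{first}). We may also assume that all $q_j$ lie on the same curve of Lemma \ref{machine}, with parameters $t_j\geq0$, and that $t_j/\|q_j-p\|\to\tau$. If $\tau=0$, then $w$ vanishes outside the clusters. So all $\lambda_{v,l}$ are non-negative and one is positive, which violates (\ref{first}) for some cable. If $\tau>0$, then the stops force the functions (\ref{tests}), which never vanish on binary vectors, to be positive. Hence two different clusters contain vertices $u,v$ all of whose anchors have $\mu_a=\tau$. The cable $uv$ violates (\ref{first}). Thus the framework is rigid.

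Now delete a cable $uv$ between two clusters. Set the variables belonging to the $2d$ anchors of $u,v$ and to their two clusters equal to $1$, and all others to $0$. Follow the corresponding curve for small $t>0$; the stops are respected. Move each cluster vertex so that its $d$ struts keep their lengths. Every remaining cable between clusters has an end with an anchor satisfying $\mu_a=-M$. For this cable the sum in (\ref{first}) is at most $-M\kappa/2+4d\kappa'<0$, so it gets shorter. Hence $uv$ is essential.

Finally, replace each bar $xy$ by a strut $xy$ and two cables to a new interior point of the segment. These three members impose the same constraint as the bar, and determine the new point. For fixed $k$ we have $km^d+O(m)$ vertices and $\binom k2m^{2d}$ essential members. Adding pins, we obtain $(1-\frac1k-o(1))\binom n2$ essential members for every large $n$. As $k$ is arbitrary, the theorem follows.
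\end{proof}

\section{Minimally globally rigid frameworks}\label{sec:global}

In this section $d\geq1$. A {\it toggle} is a pair $(a,a')$ of distinct points of $\R^d$. We realize it by a vertex at $a$, a helper vertex, and $d$ pins on the hyperplane bisecting $a$ and $a'$, all in general position. We add the members of Lemma \ref{radon}, except those between pins. The two vertices then have exactly two feasible placements: the original one, called {\it off}, and its mirror image, called {\it on}, in which the first vertex is at $a'$.

Two toggles $(a,a')$ and $(b,b')$ are {\it linked} if
$$\|a'-b'\|<\|a-b\|<\min\{\|a'-b\|,\|a-b'\|\}\quad\text{or}\quad
\|a'-b'\|>\|a-b\|>\max\{\|a'-b\|,\|a-b'\|\}.$$
A cable (in the first case) or a strut (in the second) between their vertices forces them to be in the same state. It is satisfied strictly when both are on.

\begin{lemma}\label{links}
Every finite list of toggles can be extended to a finite list on which the graph of linked pairs is connected.
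\end{lemma}

\begin{proof}
Being linked is an open symmetric relation, and $(a,a')$ is linked to $(b,a')$ whenever $b\neq a$ is close to $a$. So the classes of the equivalence relation it generates are open. For $d\geq 2$ the space of toggles is connected. For $d=1$ it has two components, and $(0,2)$ is linked to $(2,-1)$. Hence there is only one class.
\end{proof}

\begin{theorem}\label{global}
For every $d\geq 1$ there are generic minimally globally rigid cable-strut frameworks in $\R^d$ with $n$ vertices and $(1-o(1))\binom n2$ members.
\end{theorem}

\begin{proof}
Fix $k\geq2$, and put $r=1/(4d)$, $R=10k^2$, $c_i=3ie_1$ for $i\in[k]$, and $s_j=-9kje_1$ for $j\in[k-1]$. The {\it zone} of a point is the open ball of radius $r$ around it. Given $m\geq3$, choose $\sigma,\eps>0$ so that $\eta=m\sigma$ satisfies $\eta+\eps<r/4$, and $\eps<\sigma/(72md^2)$.

The cluster $V_i$ has vertices $v_{i,h}$ at $c_i+h\sigma e_1$, for $h\in[m]$. We put struts between consecutive vertices of a cluster, and between any two vertices in different clusters. For each $i$ we add the following toggles, where $e$ ranges over $\pm e_1,\dots,\pm e_d$.

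\begin{itemize}
\item[(A)] The toggles $(c_i+Re,0)$, joined to all of $V_i$ by cables.
\item[(B)] Let $K_i$ be the closed ball of radius $R+1$ around $0$, minus the zones of $2c_i,s_1,\dots,s_{k-1}$. Cover $K_i$ by finitely many balls of radius $r/4$ with centres in $K_i$. For each centre $a'$ take a toggle $(a,a')$ with $\|a-c_i\|=r/2$, joined to all of $V_i$ by struts.
\item[(C)] The toggles $(c_i+e,\,2c_i+(1+\eps)e)$, joined to all of $V_i$ by struts.
\item[(D)] For $v=v_{i,1}$ (with sign $+$) and $v=v_{i,m}$ (with sign $-$), the toggle $(p(v)+\frac\eps8e_1,\ p(v)+c_i\pm\frac\eps4e_1)$, joined to $v$ by a cable.
\end{itemize}

As $\eta,\eps\to0$, these toggles converge to toggles that depend only on $k$ and $d$. Apply Lemma \ref{links} to the limits, and take $\eta,\eps$ so small that the links persist. Add the extra toggles and a member for each link. The framework has $km+O(1)$ vertices, and in every feasible $q$ the toggles are all off or all on. If they are off, then $q=p$ by (A), since each $p(v)$ is interior to the convex hull of the other ends of its $2d$ cables of type (A).

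Suppose that they are on. The struts in (B) have lengths between $r/4$ and $3r/4$. So by (A) and (B) each $v\in V_i$ lies in the zone of one of $2c_i,s_1,\dots,s_{k-1}$. Assume that it lies in the zone of $2c_i$, and put $w_v=q(v)-p(v)-c_i$. Then $\|w_v\|<r+\eta$. With $g=c_i+e-p(v)$ we have $\|g-e\|\leq\eta$, and (C) says that $\|g+\eps e-w_v\|\geq\|g\|$. Thus
$$2\ip{w_v}{g+\eps e}\leq\|w_v\|^2+3\eps .$$
Choosing $e$ with $\ip{w_v}e\geq\|w_v\|/d$, we get $\|w_v\|(2/d-3\eta-r)\leq3\eps$, and so $\|w_v\|\leq3d\eps$.

If all of $V_i$ were in the zone of $2c_i$, then the strut between consecutive vertices $v,v'$ would give $\ip{w_{v'}-w_v}{e_1}\geq-18d^2\eps^2/\sigma$. Summing, we would obtain $\ip{w_{v_{i,m}}-w_{v_{i,1}}}{e_1}>-\eps/4$, contrary to (D). So each of the $k$ clusters has a vertex in the zone of some $s_j$. Two of these vertices share a zone, which violates the strut between them. Therefore no feasible map has its toggles on.

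Now delete a strut $uv$, where $u,v$ are inner vertices of two different clusters. Choose an inner vertex in each of the other $k-2$ clusters. Turn the toggles on, put $u$ and $v$ at $s_1$, and put the other chosen vertices at $s_2,\dots,s_{k-1}$. Place each remaining vertex $v_{i,h}$ by setting
$$w_{v_{i,h}}=\Big(\pm\frac\eps4+\frac{h\eps}{16m}\Big)e_1,$$
with sign $+$ if it comes before the chosen vertex of its cluster, and $-$ if it comes after.

All remaining members incident with the clusters are satisfied strictly. For (A), all cluster vertices have norm at most $9k^2+1$. For (B), they are within $r/4$ of the centres of their zones. For (C), the chosen vertices are far from the toggles, and the others have $\|w\|\leq\eps/2$, while $\|g+\eps e\|>\|g\|+\eps/2$. The cables (D) have length at most $\eps/16$. Consecutive vertices have moved apart. Vertices of $V_i$ and $V_j$, other than the pair $u,v$, are at distance at least $\min\{6|i-j|-1,9k\}>3|i-j|+\eta$. Hence $uv$ is essential.

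It remains to replace $p$ by a nearby generic map. The frame, the toggles and the links work as before, with the on-positions changing continuously. The off-state still forces $q=p$. The finitely many maps just constructed persist, because of the strict inequalities. The on-state remains infeasible for small perturbations: otherwise the feasible maps, which are bounded by (A), would have a limit feasible for the unperturbed framework. We have found $\binom k2(m-2)^2$ essential members, and we finish as in Theorem \ref{local}.
\end{proof}

\section{Minimally universally rigid frameworks}\label{sec:univ}

For universal rigidity the density is bounded away from $1$.

\begin{lemma}\label{upper}
A generic minimally universally rigid bar framework in $\R^d$, and likewise a minimally $d$-GUR graph, has at most $(\frac d{d+1}+o(1))\binom n2$ edges.
\end{lemma}

\begin{proof}
Let $F$ be the complete $(d+2)$-partite graph with classes $\{a,a'\}$, $\{b,b'\}$ and $d$ singletons. Both $a'$ and $b'$ have $d+1$ neighbours in the clique $F-a'-b'$. Hence $F-a'b'$ is $d$-GUR, and the edge $a'b'$ of a copy of $F$ is never essential. So our graphs contain no copy of $F$, and the Erd\H os--Stone theorem \cite{ES} gives the bound.
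\end{proof}

For the lower bound we work on the line, and write $p_v$ for $p(v)$. A {\it lift} of a bar framework $(G,p)$ in $\R^1$ is a pair of maps $x:V\to\R$ and $y:V\to\R^N$, for some $N\geq1$, such that
$$Z(u,v):=\|y_u-y_v\|^2-(x_u-x_v)(p_u-p_v)$$
vanishes on the edges. It is {\it trivial} if $y$ is an affine function of $p$.

\begin{lemma}\label{lift}
A generic bar framework on the line, with at least three vertices and an edge, is universally rigid if and only if all of its lifts are trivial.
\end{lemma}

\begin{proof}
If $q$ is feasible, then $(p,q)$ is a lift. If this lift is trivial, then $q$ is congruent to $p$, since the length of an edge is preserved. Conversely, take $\Omega$ from Theorem \ref{GT}. For a lift we have $\sum\omega_{uv}\|y_u-y_v\|^2=x^{\top}\Omega p=0$. So each coordinate of $y$ lies in the kernel of $\Omega$, which is spanned by $p$ and the all-one vector.
\end{proof}

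Suppose that $uw,wv$ are edges and $p_u<p_w<p_v$. Let $\sigma_1,\sigma_2\in\R^N$ be the slopes of $y$, as a function of $p$, on these edges. On an edge of slope $\sigma$, the slope of $x$ is $\|\sigma\|^2$. This gives
\begin{equation}\label{path}
Z(u,v)=-(p_w-p_u)(p_v-p_w)\|\sigma_1-\sigma_2\|^2\leq0 .
\end{equation}
In particular, $y$ is an affine function of $p$ on every triangle. Conversely, if $Z(u,v)\leq0$, then the lift extends to a new vertex $w$ between $u$ and $v$ and adjacent to both. Indeed, we may choose $y_w$ to satisfy (\ref{path}), and then determine $x_w$ from the edge $uw$.

\begin{theorem}\label{univ}
For every $d\geq 1$ there are generic minimally universally rigid bar frameworks in $\R^d$ with $n$ vertices and at least $(\frac1{400}-o(1))n^2$ edges. The same is true for cable-strut frameworks.
\end{theorem}

\begin{proof}
First let $d=1$. Given $m\geq2$, $0<\gamma<\frac12$ and $0\leq\delta<\frac12$, we define a framework $(H,p^\delta)$ with the following parts.
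\begin{itemize}
\item Vertices $s,g,c,h,t$ at $0,\gamma,3,6-\gamma,6$, forming the triangles $sgc$ and $cht$.
\item Vertices $a_0,\dots,a_m$ at $1$ and $b_0,\dots,b_m$ at $5$, with all edges $a_ib_j$. Vertices $s',t'$ at $\delta,6-\delta$, which form a clique with $a_0,b_0$.
\item A chain of triangles $a_k'w_{k-1}w_k$, $k\in[m]$. Here $a_k'$ is at $1+\delta$, $w_0$ is at $6-\delta$, and $w_m=h$. The vertices $w_1,\dots,w_{m-1}$ are at $2$ and $4$ alternately.
\item The mirror image of this chain in the point $3$, with triangles $b_k'\bar w_{k-1}\bar w_k$ and $\bar w_m=g$.
\end{itemize}
The {\it ties} are the ordered pairs $(s,v)$ and $(v,t)$ for $v\notin\{s,g,c,h,t\}$, and the pairs $(a_k,a_k')$ and $(b_k',b_k)$ for $k\in[m]$. We obtain $G$ from $H$ by adding, for each tie $(u,v)$, a vertex $w$ adjacent to $u$ and $v$. Thus $G$ has $20m+17$ vertices. We only consider {\it ordered} placements of $G$, in which $p_u<p_w<p_v$ for each tie. When $\delta>0$, every map close to $p^\delta$ has ordered extensions.

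\begin{claim}\label{c1}
For fixed $m,\gamma$, if $p$ is ordered and its restriction to $H$ is close enough to $p^0$, then all lifts of $(G,p)$ are trivial.
\end{claim}

For any vector $b$, the substitution $(x,y)\mapsto(x-2\ip by+\|b\|^2p,\ y-pb)$ preserves $Z$, and so does adding constants. We may therefore assume that $y_s=y_t=0$ and $x_s=0$. By (\ref{path}), all $v\in V(H)$ satisfy $Z(s,v)\leq0$ and $Z(v,t)\leq0$. Hence $0\leq x_v\leq x_t$ and $\|y_v\|^2\leq x_t(p_t-p_s)$. If $x_t=0$, then $x$ and $y$ vanish on $H$, and the lift is trivial by (\ref{path}). So a non-trivial lift can be scaled to have $x_t=1$, and we may take $N=|V(G)|$.

If the claim fails, then by compactness $(H,p^0)$ has a lift with $y_s=y_t=0$, $x_s=0$, $x_t=1$ and $Z\leq0$ on the ties. The two ends of a tie have the same $y$-value if they have the same position. Thus $y$ vanishes at $s',t',w_0,\bar w_0$, and hence at $a_0,b_0$. Also $y_{a_k'}=y_{a_k}$ and $y_{b_k'}=y_{b_k}$. Now
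$$0=Z(a_i,b_j)-Z(a_i,b_0)-Z(a_0,b_j)+Z(a_0,b_0)=-2\ip{y_{a_i}}{y_{b_j}}.$$
Going along the chains, we see that $y_h$ is in the span of the $y_{a_i}$, and $y_g$ is in the span of the $y_{b_j}$. But $y_g=y_h=\frac\gamma3y_c$. So $y_c=0$, and $x_t=\frac23\|y_c\|^2=0$. This contradiction proves Claim \ref{c1}.

\begin{claim}\label{c2}
Let $\gamma$ be small in terms of $m$, let $\delta>0$, and let $i,j\in[m]$. If $p$ is ordered and its restriction to $H$ is close enough to $p^\delta$, then $(G-a_ib_j,p)$ has a non-trivial lift.
\end{claim}

We first define a lift of $(H-a_ib_j,p^\delta)$ with $N=1$. On $s,g,c,h,t$ put $x=p^\delta$ and $y=\min\{p^\delta,6-p^\delta\}$. Put $y=0$ at $w_k$ for $k<i$, and at $a_k'$ for $k\neq i$. For $k\geq i$ put
$$y_{w_k}=\gamma\,\frac{p^\delta_{w_k}-1-\delta}{5-\gamma-\delta},$$
and choose $y_{a_i'}$ so that $y$ is affine on the $i$-th triangle. Then $y$ is affine on each triangle of the chain, with values and slopes of size $O(\gamma)$. Starting from $h$, this determines $x=6-\gamma+O(m\gamma^2)$ on the chain. Treat the mirror chain in the same way, with $j$ in place of $i$; there $x=\gamma+O(m\gamma^2)$. On $s',a_0,b_0,t'$ put $x=3$ and $y=0$. Finally, for $k\in[m]$ put
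$$y_{a_k}=y_{a_k'},\quad x_{a_k}=3-y_{a_k}^2/4,\qquad y_{b_k}=y_{b_k'},\quad x_{b_k}=3+y_{b_k}^2/4 .$$
Then $Z(a_k,b_l)=-2y_{a_k}y_{b_l}$, which is zero unless $(k,l)=(i,j)$.

For small $\gamma$ we have $Z<0$ on all ties. On $(a_k,a_k')$ and $(b_k',b_k)$, the value of $y$ is unchanged while $x$ increases. For $(s,v)$ we have $x_v\geq\gamma/2$ and $y_v=O(\gamma)$, and $y_v=0$ unless $p^\delta_v\geq1$. The ties $(v,t)$ are symmetric.

Next we move to a nearby $p$. The component of $H$ containing $s$ is a tree of triangles. There we keep $x_s$, $y_s$ and the slope of each triangle. In the other component fix a small $\eps>0$, increase each $x_{b_l}$ by $\eps/2$, and append new coordinates $y'$ to $y$, with $\|y'_{a_k}\|^2=\|y'_{b_l}\|^2=\eps$. The equation of an edge $a_kb_l$ prescribes $\ip{y'_{a_k}}{y'_{b_l}}$, and the prescribed value tends to $0$ as $p\to p^\delta$. So the required Gram matrix can be taken close to $\eps I$, and such vectors exist. Extend $x,y$ affinely from $a_0,b_0$ to $s',t'$. If $\eps$ is small and $p$ is close to $p^\delta$, then we still have $Z<0$ on the ties, so the lift extends to $G-a_ib_j$. It is not affine on $s,c,t$. This proves Claim \ref{c2}.

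Choose $\gamma$, then a small $\delta>0$, and then a generic ordered $p$ close to $p^\delta$ on $H$. By the two claims and Lemma \ref{lift}, $(G,p)$ is universally rigid and has $m^2$ essential edges. Other values of $n$ are obtained by repeating ties.

To raise the dimension we use coning, cf.\ \cite{CGT}. Let $(G,p)$ be generic in $\R^d$. Add a vertex $o$ adjacent to all others, and put $p^*(v)=p^*(o)+\lambda_v(p(v),1)\in\R^{d+1}$, where the $\lambda_v$ and the coordinates of $p^*(o)$ are algebraically independent over $\mathbb Q(p)$. Then $p^*$ is generic. Deleting the row and column of $o$, and multiplying on both sides by $\operatorname{diag}(\lambda_v)$, is a bijection from the stress matrices of the cone to those of $(G,p)$. It preserves rank and semidefiniteness. By Theorem \ref{GT}, coning preserves universal rigidity and essential edges.

Finally, take a minimal bar framework obtained in this way, and its matrix $\Omega$ from Theorem \ref{GT}. By minimality no $\omega_{uv}$ vanishes. Make $uv$ a cable if $\omega_{uv}>0$, and a strut otherwise. A feasible $q$ satisfies
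$$0\leq\sum\omega_{uv}\|q(u)-q(v)\|^2\leq\sum\omega_{uv}\|p(u)-p(v)\|^2=0,$$
so it preserves all lengths. Hence this cable-strut framework is universally rigid. It is minimal because the bar framework is.
\end{proof}

\section{Representations by negative vectors}\label{sec:rep}

Theorem \ref{univ} concerns one placement of a graph. To control all generic placements at once we use an indefinite version of the orthogonal representations of Lov\'asz \cite{Lov}.

Let $\R^{N,d+1}$ be $\R^N\times\R^{d+1}$ with the form $\ip{(\xi,\pi)}{(\xi',\pi')}=\xi\cdot\xi'-\pi\cdot\pi'$. A vector $x$ is {\it negative} if $\ip xx<0$, and {\it causal} if $x\neq0$ and $\ip xx\leq0$. There are at most $d+1$ pairwise orthogonal negative vectors. A {\it representation} of a graph assigns negative vectors of some $\R^{N,d+1}$ to its vertices, so that adjacent vertices get orthogonal vectors. For $X\subseteq V$, an {\it $X$-representation} is defined in the same way, except that the vectors outside $X$ need only be causal. We often identify a vertex with its vector.

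\subsection{Representations and universal rigidity}

\begin{lemma}\label{notgur}
A graph on at least $d+2$ vertices that has a representation is not $d$-GUR.
\end{lemma}

\begin{proof}
Let the vectors be $(\xi_v,\pi_v)$. Let $M$ be the symmetric matrix with entries $\pi_u\cdot\pi_v$ on the diagonal and on the edges, and $\xi_u\cdot\xi_v$ elsewhere. It is the Gram matrix of the $\xi_v$ plus a positive diagonal matrix, so it is positive definite. It remains so when we perturb the $\pi_v$ to vectors $\lambda_v(p(v),1)$, with $p$ generic. Choose vectors $q(v)$ with Gram matrix $(M_{uv}/\lambda_u\lambda_v)$. Then $q$ and $p$ have the same edge lengths. The $q(v)$ are linearly independent, so $q$ is not congruent to $p$.
\end{proof}

An {\it $X$-blow-up} of $G$ replaces each vertex of $X$ by at least $d+1$ pairwise non-adjacent copies. The propagation step in the next proof is like the one used for the augmented Gr\"otzsch graph in \cite{DJS}.

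\begin{lemma}\label{blow}
Suppose that $G[X]$ is connected and every vertex of $G$ has a neighbour in $X$. If $G$ has no $X$-representation, then every $X$-blow-up of $G$ is $d$-GUR.
\end{lemma}

\begin{proof}
Let $p$ be a generic placement of the blow-up. Suppose that $q$, with values in $\R^D\supseteq\R^d$, is feasible but not congruent to $p$. Put $\theta_v=\|q(v)\|^2-\|p(v)\|^2$ and
$$z_v=\big(q(v),\tfrac{\theta_v-1}2;\ p(v),\tfrac{\theta_v+1}2\big)\in\R^{D+1,d+1}.$$
Then $z_v\neq0$ and $-2\ip{z_u}{z_v}=\|q(u)-q(v)\|^2-\|p(u)-p(v)\|^2$. So the $z_v$ are causal, and they are orthogonal along the edges.

Suppose that $q$ is congruent to $p$ on the copies of some vertex of $X$. We may assume that $q=p$ there. Each neighbour of these copies keeps its distances from $d+1$ affinely independent points of $\R^d$, so it is fixed as well. By our assumptions on $X$ this spreads to all vertices, a contradiction.

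Hence each vertex of $X$ has two copies $u,v$ with $\ip{z_u}{z_v}\neq0$, and one of $z_u\pm z_v$ is negative. These negative vectors, together with the $z_v$ for $v\notin X$, form an $X$-representation of $G$.
\end{proof}

\subsection{Hubs and bands}

The orthogonal complement of $d$ pairwise orthogonal negative vectors is a {\it Lorentz space}, that is, its form has exactly one negative direction. We use the following standard facts. The causal vectors of a Lorentz space form two opposite convex cones. If $x$ is negative and $y$ is causal, then $\ip xy<0$ when they are in the same cone, and $\ip xy>0$ otherwise. In the first case $x+y$ is negative.

By a {\it walk} we mean any cyclic sequence $(x_1,\dots,x_L)$ of vertices or vectors; adjacency is not required, and repetitions are allowed. The {\it sign} of a walk of vectors is the sign of $\prod_k(-\ip{x_k}{x_{k+1}})$. A triple is {\it good} if its sign is positive. Three causal vectors of a Lorentz space, at least two of which are negative, form a good triple.

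A {\it hub} on a vertex set $S$ is a new clique $K_d$ completely joined to $S$. If the hub receives negative vectors, then $S$ lies in a Lorentz space. We need a converse.

\begin{lemma}\label{hub}
Let $G'$ arise from $G$ by adding hubs on some subsets of $V(G)$. Suppose that $G$ has a representation in which each of these subsets carries at most three distinct vectors, and every triple of them, repetitions allowed, is good. Then $G'$ has a representation.
\end{lemma}

\begin{proof}
Give each distinct vector $x$ a new positive coordinate of its own, so that $\ip xx=-\eps$. Products of distinct vectors do not change. For small $\eps>0$, all principal minors of the Gram matrix of the distinct vectors of a subset are negative. So these vectors span a non-degenerate space with exactly one negative direction. Its orthogonal complement contains $d$ pairwise orthogonal negative vectors, which we assign to the hub.
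\end{proof}

Let $\mathcal P$ be the space of lines spanned by negative vectors in $\R^{N,d+1}$. Shrinking $\xi$ to $0$ retracts $\mathcal P$ onto $\R P^d$. Let $x,y$ be negative with $\ip xy\neq0$, and replace $y$ by $-y$ if necessary so that $\ip xy<0$. Then any two points of the segment $xy$, equal or not, have a negative product. So a walk of negative vectors with non-zero sign defines a polygonal loop in $\mathcal P$. This loop lifts to a closed curve of vectors exactly when the sign is positive. Hence, for $d\geq2$, two such loops are homotopic if and only if their signs agree. For $d=1$ they are classified by the winding number in $\R P^1$.

We next define a {\it band} of size $M\geq2$ between two walks $W,W'$ of vertices. Repeat vertices to give both walks the same length $L$. Take the cylindrical grid on $\mathbb Z_{LM}\times\{0,\dots,M\}$, and cut each cell into two triangles. For $\iota\in\{0,M\}$, add the triangles
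$$\{(kM,\iota),(kM+j,\iota),(kM+j+1,\iota)\},\qquad k\in\mathbb Z_L,\quad 1\leq j<M .$$
Identify $(kM,0)$ and $(kM,M)$ with the $k$-th vertices of $W$ and $W'$, respectively. All other grid points are new vertices. Put a hub on each triangle. The sides of the triangles are not added as edges.

\begin{lemma}\label{band}
(a) If a band is represented by negative vectors, then $W$ and $W'$ have the same non-zero sign.

(b) Suppose that negative vectors on $W$ and $W'$ define homotopic loops. Then, for all large $M$, negative vectors can be assigned to the other grid points so that all triangles are good.
\end{lemma}

\begin{proof}
(a) All triangles are good. In the product of their signs, each step of $W$ or $W'$ occurs once, and every other side occurs twice.

(b) Parametrize the loops by $\R/L\mathbb Z$, take a homotopy between them, and assign to $(j,l)$ a vector spanning its value at $(j/M,l/M)$. The good triples form an open neighbourhood of the diagonal in $\mathcal P^3$. By uniform continuity the triangles of the cells are good for large $M$. Each additional triangle lies on one segment of a loop, so it is good too.
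\end{proof}

The last ingredient is a walk that is forced to be negative. The parity obstruction behind it is that of the Gr\"otzsch graph, see \cite{FFLW,DJS}. Let $\Pi$ be a five-cycle $c_0c_1c_2c_3c_4$ completely joined to a $K_{d-1}$, and let $W_*=(c_0,c_2,c_4,c_1,c_3)$.

\begin{lemma}\label{pent}
The sign of $W_*$ is not positive in any representation of $\Pi$. There is a representation in $\R^{1,d+1}$ in which it is negative and in which, for $d=1$, the loop of $W_*$ winds once around $\R P^1$.
\end{lemma}

\begin{proof}
The vectors $c_k$ are orthogonal to $d-1$ pairwise orthogonal negative vectors. So their Gram matrix has at most two negative eigenvalues, and this remains true when we raise its diagonal entries to zero. The new matrix has determinant $2\prod_k\ip{c_k}{c_{k+2}}$ and a zero principal submatrix of order two. If it is non-singular, then it must have exactly two negative eigenvalues, and its determinant is positive. Thus the sign of $W_*$ is zero or negative.

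For the example, let $e$ be the positive and $\bo_0,\dots,\bo_d$ the negative basis vectors. Assign $\bo_2,\dots,\bo_d$ to the clique, and put
$$c_k=\sqrt{\cos\tfrac{2\pi}5}\;e+\cos\tfrac{2\pi k}5\;\bo_0+\sin\tfrac{2\pi k}5\;\bo_1 .$$
Then $\ip{c_k}{c_{k+1}}=0$ and $\ip{c_k}{c_{k+2}}>0$. Each segment from $c_k$ to $-c_{k+2}$ turns by $-\pi/5$ in the plane of $\bo_0,\bo_1$.
\end{proof}

\section{Minimally generically universally rigid graphs}\label{sec:gur}

We can now prove the main result on $d$-GUR graphs.

\begin{theorem}\label{gur}
The maximum number of edges of a minimally $d$-GUR graph on $n$ vertices is $(\frac d{d+1}+o(1))\binom n2$ for every $d\geq2$, and $\Theta(n^2)$ for $d=1$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma \ref{upper}. For the lower bounds put $r=\min\{d,2\}$. We construct a graph $G$, depending on $m$, in which all bands have the same size $M$. It will turn out that $M$ can be chosen independently of $m$.

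Start with a complete multipartite graph with classes $A_0,\dots,A_d$. The vertices of each class have addresses in $\{0,\dots,m\}^r$. Let $o_i\in A_i$ be the vertex with address zero. For $l\in[r]$ and $0\leq\rho\leq m$, the {\it row} $A_{i,l,\rho}$ consists of the vertices of $A_i$ whose $l$-th coordinate is $\rho$. Let $a_{i,l,\rho}$ be the vertex of this row whose other coordinate, if any, is zero. Thus $a_{i,l,0}=o_i$.

Add a disjoint copy of $\Pi$. For each pair $P\subseteq\{0,\dots,d\}$, fix a set $K_P$ of $d-r$ indices outside $P$. Add a clique $u_{P,1},\dots,u_{P,r}$, completely joined to $\{o_k:k\in K_P\}$. Add four more vertices, which together with $c_0$ form a walk $Y_P$ of length five starting at $c_0$. Put a band between $W_*$ and the concatenation of all the walks $Y_P$.

For each $P$, each $i\in P$ and each $l\in[r]$, do the following, where $u=u_{P,l}$.
\begin{itemize}
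\item[(1)] Put a hub on $A_{i,l,\rho}\cup\{u\}$, for $0\leq\rho\leq m$.
\item[(2)] Add new vertices $s_1,\dots,s_m$ and let $s_0=o_i$. Define the walks $S_\rho=(u,o_i,s_\rho)$ and $R_\rho=(u,o_i,a_{i,l,\rho})$. For $\rho\in[m]$, put a band between the concatenation $S_{\rho-1}R_\rho$ and $S_\rho$.
\item[(3)] Put a band between $S_m$ and $Y_P$. For $d=1$, the direction in which $S_m$ is traversed here will be specified below.
\end{itemize}

Let $X$ consist of all vertices of $G$, except the vertices of the classes $A_i$ with two non-zero coordinates. Then $G[X]$ is connected, every vertex has a neighbour in $X$, and $|X|=O(m)$ for fixed $M$. All walks, bands and hubs lie in $X$.

\begin{claim}\label{c3}
$G$ has no $X$-representation.
\end{claim}

Suppose that it has one. By Lemmas \ref{band}(a) and \ref{pent}, the concatenation of the $Y_P$ is negative. So some $Y_P$ is negative, say for $P=\{i,j\}$.

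The class $A_i$ lies in the Lorentz space orthogonal to the vectors $o_k$, $k\neq i$. By changing the signs of vectors, which does not affect the signs of walks, we may assume that all of $A_i$ lies in one cone of this space. Fix $l\in[r]$ and let $u=u_{P,l}$. By (2) and (3), $S_0$ is positive, $S_m$ is negative, and the sign of $S_\rho$ is the product of the signs of $S_{\rho-1}$ and $R_\rho$. Hence $R_{\rho_l}$ is negative for some $\rho_l\in[m]$. This means that $\ip u{o_i}$ and $\ip u{a_{i,l,\rho_l}}$ have opposite signs.

By (1), the triple $(u,a_{i,l,\rho},a)$ is good for each $a\in A_{i,l,\rho}$. Since $\ip{a_{i,l,\rho}}a<0$, the product $\ip ua$ has a constant non-zero sign on each row $A_{i,l,\rho}$. It follows that the linear map
$$a\mapsto(\ip{u_{P,1}}a,\dots,\ip{u_{P,r}}a)$$
sends the $2^r$ vertices with addresses in $\prod_l\{0,\rho_l\}$ into the $2^r$ different open orthants of $\R^r$. The origin is interior to the convex hull of their images. So some combination $a'$ of these vectors, with all coefficients positive, is orthogonal to every $u_{P,l}$. The vectors lie in one cone and include $o_i$, so $a'$ is negative.

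In the same way we obtain a negative vector $b'$ in the span of $A_j$ that is orthogonal to every $u_{P,l}$. Now $a'$, $b'$, the $r$ vectors $u_{P,l}$, and the $d-r$ vectors $o_k$ with $k\in K_P$ are $d+2$ pairwise orthogonal negative vectors. This is impossible, which proves Claim \ref{c3}.

\begin{claim}\label{c4}
There is an $M$, depending only on $d$, with the following property. If $a^*\in A_i$ and $b^*\in A_j$ have no zero coordinates and $i\neq j$, then $G-a^*b^*$ has a representation.
\end{claim}

We work in $\R^{3,d+1}$, with positive basis vectors $e,f,f'$ and negative basis vectors $\bo_0,\dots,\bo_d$. Let $P=\{i,j\}$. For $k\notin P$, all of $A_k$ gets the vector $\bo_k$. The {\it pattern} of $a\in A_i$ is the vector $\sigma\in\{0,1\}^r$ in which $\sigma_l=1$ exactly when $a$ and $a^*$ have the same $l$-th coordinate. The vertex $a$ gets $\bo_i+\frac9{10}x_\sigma$, where
$$x_0=0,\ x_1=e\quad(r=1),\qquad x_{00}=0,\ x_{10}=f,\ x_{01}=-f,\ x_{11}=e\quad(r=2).$$
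Treat $A_j$ in the same way, with $b^*$ and $f'$ in place of $a^*$ and $f$. Any two vectors of one class have a negative product. Vectors of different classes are orthogonal, except for $a^*$ and $b^*$.

Put $B=\frac45(\bo_i+\bo_j)+e$, so that $\ip BB=-\frac7{25}$. If $r=1$, let $u_{P,1}=B$. If $r=2$, let $k$ be the unique index outside $P\cup K_P$, and put
$$C=f+f'+\tfrac{\sqrt{57}}5\,\bo_k,\qquad u_{P,1}=B+C,\qquad u_{P,2}=B-C .$$
Since $\ip CC=-\frac7{25}$ and $\ip BC=0$, these two vectors are negative and orthogonal. They are also orthogonal to the vectors $\bo_{k'}$ with $k'\in K_P$. For a vertex $a$ of $A_i$ or $A_j$, the product $\ip{u_{P,l}}a$ is $\frac1{10}$ if $\sigma_l=1$, and is negative if $\sigma_l=0$.

For any other pair $Q=\{i',j'\}$, which exists only if $r=2$, let $u_{Q,1}=\bo_{i'}+\bo_{j'}$ and $u_{Q,2}=\bo_{i'}-\bo_{j'}$. Each of them has a constant non-zero product with the vectors of $A_{i'}$, and likewise with those of $A_{j'}$. A row carries at most two distinct vectors. Hence all sets in (1) satisfy the hypothesis of Lemma \ref{hub}.

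Represent $\Pi$ as in Lemma \ref{pent}. Give $Y_P$ the vectors of $W_*$, and give all vertices of the other walks $Y_Q$ the vector $c_0$. Then the concatenation of these walks is homotopic to $W_*$.

Consider the gadget (2) for a pair $Q$, an index $h\in Q$ and $l\in[r]$. Let $\rho^*$ be the $l$-th coordinate of $a^*$ if $h=i$, that of $b^*$ if $h=j$, and $1$ otherwise. Then $a_{h,l,\rho}$ has the vector $\bo_h$ for all $\rho\neq\rho^*$. Give $s_\rho$ the vector $\bo_h$ if $\rho<\rho^*$, and the vector of $a_{h,l,\rho^*}$ otherwise. For each $\rho$, one of $S_{\rho-1}$ and $R_\rho$ is the null-homotopic walk $(u,\bo_h,\bo_h)$, and the other has the same vectors as $S_\rho$. So $S_{\rho-1}R_\rho$ is homotopic to $S_\rho$.

The walk $S_m$ is negative if $Q=P$, and positive otherwise. For $d\geq2$ it is therefore homotopic to $Y_Q$. For $d=1$ we have $Q=P$, and the total turn of $S_m$ is an odd multiple of $\pi$. Each of its three segments turns by less than $\pi$, so it winds exactly once around $\R P^1$. Its vectors do not depend on the choice of $a^*\in A_0$ and $b^*\in A_1$. We fix its direction in (3) so that it is homotopic to $W_*$.

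Thus the two walks of every band are homotopic. As $m,a^*,b^*$ vary, only finitely many pairs of walks of vectors occur. So Lemma \ref{band}(b) applies to all of them with the same $M$. Lemma \ref{hub} now extends our assignment to the hubs. This proves Claim \ref{c4}.

Let $\hat G$ be an $X$-blow-up of $G$. It is $d$-GUR by Claim \ref{c3} and Lemma \ref{blow}. Let $G^*$ be a minimally $d$-GUR spanning subgraph of $\hat G$. Then $G^*$ contains a copy of each edge $a^*b^*$ of Claim \ref{c4}. Otherwise we could represent $G^*$ by giving all copies of a vertex the same vector, contrary to Lemma \ref{notgur}. Hence
$$|E(G^*)|\geq\binom{d+1}2m^{2r}.$$

For $d=1$, the smallest blow-up has $O(m)$ vertices. For $d\geq2$ it has $(d+1)m^2+O(m)$ vertices. Given $n$, take the largest possible $m$, and add further copies to obtain exactly $n$ vertices. We get $\Omega(n^2)$ edges for $d=1$, and $\frac d{d+1}\binom n2-O(n^{3/2})$ edges for $d\geq2$.
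\end{proof}

\section{Concluding remarks}\label{sec:end}

We have found the asymptotically largest size of minimally rigid tensegrity frameworks ($d\geq2$), of generic minimally globally rigid tensegrity frameworks ($d\geq1$), and of minimally $d$-GUR graphs ($d\geq2$). In the other cases considered we have determined only the order of magnitude. We close with three questions.

\medskip\noindent
(i) Are there minimally $1$-GUR graphs with $(\frac14-o(1))n^2$ edges? This would match Lemma \ref{upper}. Our addresses have two coordinates only when $d\geq2$, because the vectors $u_{P,1},u_{P,2},a',b'$ of Claim \ref{c3} must be pairwise orthogonal.

\medskip\noindent
(ii) What is the best constant in Theorem \ref{univ}? In Theorem \ref{gur} the placement that makes an edge necessary may depend on the edge, so the two constants need not be equal.

\medskip\noindent
(iii) The frameworks of Theorem \ref{local} contain collinear triples. Can a minimally rigid tensegrity framework in general position have quadratically many members?

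\end{document}
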